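# Birkhoff's theorem and its inverse for covariant effective electrovacuum at arbitrary derivative order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariant effective models of spherically symmetric electrovacuum have so far been built from Hamiltonian constraints of the classical derivative order. We determine the local spacetimes that covariance allows when the constraint contains spatial derivatives of any finite order and depends arbitrarily on the electric flux. Where the areal radius has a nonzero gradient, the solutions fall into two types, separated by a locally constant invariant. The classical limit selects the first type, whose solutions have an additional Killing vector and are locally determined by a mass observable and the charge. Conversely, every two-parameter family of such metrics and potentials solves an explicit second-order constraint, so higher derivatives produce no further spacetimes of this type. Solutions of the second type have no mass parameter and can be arbitrarily time dependent. Covariance alone therefore does not imply Birkhoff's theorem.

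## I. Introduction

General relativity (GR) predicts singularities inside black holes, and quantum gravity is expected to remove them. In loop quantum gravity this expectation is often tested with effective models, which keep the phase space of spherically symmetric GR and correct its Hamiltonian constraint. A corrected constraint defines a spacetime only if different choices of lapse and shift lead to diffeomorphic metrics. This is the covariance problem [1].

Three lines of work are relevant here. The first solves the covariance conditions within an ansatz. Constraints of second order in derivatives were classified in [2,3], and constraints built from the five scalars of the classical theory were treated in [4]. The electromagnetic (EM) field was included by Duque [5] and by Yang, Zhang and Ma [6]. The latter authors added an EM Hamiltonian with one free function to the gravitational constraint of [4], established covariance, and solved several examples with a cosmological constant.

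The second line concerns the solutions. Birkhoff's theorem was obtained for these classes of vacuum constraints in [3,7]. Zhang and Cao [7] and Alonso-Bardaji and Brizuela [8] also reconstructed a vacuum constraint from prescribed static metrics. In [9] a Maxwell term was added after such a reconstruction, so that the neutral solutions fix the charged ones. The third line works with manifestly covariant second-order field equations [10–12].

All of these results restrict the derivative order. An effective constraint need not respect this restriction, since expanding radial holonomies, for example, produces higher spatial derivatives. One may ask whether such terms allow time-dependent solutions or additional integration constants. We answer this question for every finite order, without splitting the constraint into gravitational and EM parts:

1. A two-valued invariant separates solutions with a mass parameter from rigid solutions (Theorem 1).
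2. Birkhoff's theorem holds on any connected solution with $dr\neq0$ that is close to the classical regime at one point (Theorem 2). No expansion in the quantum parameter is made.
3. A local mass observable exists, and mass and charge determine the local geometry (Theorem 3).
4. Both metric functions and the potential can be prescribed freely as functions of radius, mass and charge (Theorem 4).
5. Without the classical limit, Birkhoff's theorem fails (Theorem 5).

To our knowledge, Theorems 1–3 are new also in vacuum. They use the familiar link between surface charges and gauge parameters that act trivially [13]. Theorems 4 and 5 use Dirac's parametrized form of the constraints [14] and variables of Kuchař's kind [15,16].

Section II collects the classical formulas. Section III treats the general effective theory, and Sec. IV constructs constraints from given spacetimes. Section V discusses the results and their limits. Two appendices contain technical steps.

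## II. Classical theory

In this section we fix the notation and introduce the canonical variables needed in Sec. IV. We set $G=1$, denote $\partial_x$ by a prime, and write $f[N]=\int Nf\,dx$.

### A. Hamiltonian framework of classical theory

The phase space is that of [6], with
$$
\{K_1(x),E^1(y)\}=2\delta(x,y),\qquad \{K_2(x),E^2(y)\}=\{\Gamma(x),P_\Gamma(y)\}=\delta(x,y),
$$
and $E^1,E^2>0$. Put
$$
r=\sqrt{E^1},\qquad s_0=\frac{rr'}{E^2},\qquad m=\frac r2\left(1+K_2^2-s_0^2\right).
$$
The Gauss and diffeomorphism constraints are
$$
\mathcal G=-P_\Gamma',\qquad H_x=\bar H_x+\Gamma\mathcal G,\qquad \bar H_x=E^2K_2'-rr'K_1. \tag{2.1}
$$
The Hamiltonian constraint is $\bar H_{\rm cl}+(r/E^2)\Gamma\mathcal G$, where
$$
\bar H_{\rm cl}=-rK_1K_2+rs_0'-\frac{E^2}{r}\left(\frac mr-\frac{P_\Gamma^2}{2r^2}-\frac{\Lambda r^2}{2}\right). \tag{2.2}
$$
When $\mathcal G=0$, the flux is a constant $P_\Gamma=Q$. Using $m'=mr'/r+r(K_2K_2'-s_0s_0')$, one finds
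$$
M_{\rm cl}'=-s_0\bar H_{\rm cl}+\frac{rK_2}{E^2}\bar H_x,\qquad M_{\rm cl}(r,m,Q)=m+\frac{Q^2}{2r}-\frac{\Lambda r^3}{6}. \tag{2.3}
$$
A total derivative has vanishing variational derivatives. Hence, on the constraint surface, the lapse $s_0$ and shift $-rK_2/E^2$ leave $K_I$ and $E^I$ unchanged.

### B. Embedding variables

On the region $u_0:=s_0-K_2>0$, define
$$
\pi=\frac{E^2}{ru_0},\qquad \rho=-rK_1+\frac{\pi m}{r}-\frac{ru_0'}{u_0}. \tag{2.4}
$$
These are Kuchař's variables [15] adapted to advanced time, as in [16]. The map to $(m,\pi,r,\rho)$ is invertible, because
$$
u_0^2=\frac{2m}r-1+\frac{2r'}\pi,\qquad E^2=r\pi u_0,\qquad K_2=\frac{r'}{\pi u_0}-u_0 . \tag{2.5}
$$
Varying Eq. (2.5) gives $E^2\delta K_2+\pi\delta m=-rr'\delta\ln u_0+(\pi m/r)\delta r$. It follows that
$$
E^2\delta K_2-\tfrac12K_1\delta E^1=-\pi\delta m+\rho\,\delta r-\delta(rr'\ln u_0)+(r\ln u_0\,\delta r)' .
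$$
Thus $(m,-\pi)$ and $(r,\rho)$ are canonical pairs. Since $r'/u_0-K_2\pi=E^2/r$, the constraints at constant $Q$ become
$$
\bar H_x=-\pi m'+\rho r',\qquad \bar H_{\rm cl}=-\frac{M_{\rm cl}'}{u_0}+K_2\left(\rho+\pi\,\partial_rM_{\rm cl}\right). \tag{2.6}
$$

## III. Effective theory

We now drop every ansatz for the Hamiltonian constraint and derive the form of its solutions from covariance.

### A. Covariance of effective theory

A *local function* is a real smooth function of the fields and finitely many of their $x$-derivatives, defined on an open set. We keep the constraints (2.1) and take a local function
$$
H_{\rm eff}=\bar H+\sum_jU_j\,\partial_x^j\mathcal G . \tag{3.1}
$$
Here the $U_j$ are local, and $\bar H$ depends on $P_\Gamma$, on $W=(K_1,E^1,K_2,E^2)$ and on derivatives of $W$. This form expresses the U(1) invariance of $H_{\rm eff}$ on $\mathcal G=0$. Following [4,6], we require
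$$
\begin{aligned}
\{H_x[N^x],H_{\rm eff}[N]\}&=H_{\rm eff}[N^xN'],\\
\{H_{\rm eff}[N_1],H_{\rm eff}[N_2]\}&=H_x\!\left[q^{-1}(N_1N_2'-N_2N_1')\right].
\end{aligned} \tag{3.2}
$$
The local function $q=(E^2)^2/(\mu E^1)$ is a positive density of weight two, independent of $\Gamma$ on $\mathcal G=0$. The effective metric is
$$
ds^2=-N^2dt^2+q\,(dx+N^xdt)^2+r^2d\Omega^2 .
$$
A *solution* is a smooth solution, with $N>0$, of the constraints and of Hamilton's equations for $H_{\rm eff}[N]+H_x[N^x]+\mathcal G[\Psi]$.

On a solution, $P_\Gamma=Q$ is constant in $x$ and $t$. Define the potential by $A_x=\Gamma$ and $A_t=\Psi+N^x\Gamma+\sum_j(-\partial_x)^j(NU_j)$, which generalizes the effective potential of [6]. Hamilton's equation for $\Gamma$ then reads
$$
dA=\mathcal E\,N\sqrt q\;dt\wedge dx,\qquad \mathcal E:=\partial_Q\bar H/\sqrt q . \tag{3.3}
$$
For each fixed $Q$, the pair $\bar H,\bar H_x$ obeys the algebra (3.2) and generates the gauge variations
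$$
\delta f=\{f,\bar H[\epsilon]+\bar H_x[\epsilon^x]\}.
$$
We write $\approx$ for equality up to a finite combination of $\bar H$, $\bar H_x$ and their $x$-derivatives with local coefficients. A local function $f$ is a *spacetime scalar* if $\delta f\approx\epsilon\{f,\bar H[1]\}+\epsilon^xf'$. The model is *covariant* if

- (i) $r$ is a spacetime scalar;
- (ii) $\{q,\bar H[\epsilon]\}\approx\epsilon\{q,\bar H[1]\}$;
- (iii) $\mathcal E$ is a spacetime scalar.

Conditions (i) and (ii) are the weak forms of the conditions in [4,6], and (iii) is the covariance of the field strength. The real models of [6] satisfy all these assumptions where $\mu>0$. The cosmological constant is simply a parameter in $\bar H$. From here on the model is assumed to be covariant.

Let $\nu=\{r,\bar H[1]\}$ and $s=r'/\sqrt q$. We work at *regular* points, where $(\nu,s)\ne(0,0)$. On a solution this means $dr\neq0$. At least one of $s\mp\nu$ is then nonzero. We suppose that $u:=s-\nu\ne0$; the other case follows by replacing $\sqrt q$ with $-\sqrt q$ throughout this section. Define
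$$
\chi=s^2-\nu^2,\qquad p=\frac{\sqrt q}{u},\qquad \beta=\frac{\{p,\bar H[1]\}-(1/u)'}{\sqrt q}.
$$
Appendix A shows that $\chi$ and $\beta$ are spacetime scalars and that
$$
\delta r\approx\epsilon\nu+\epsilon^xr',\qquad \delta p\approx\left(\frac\epsilon u+\epsilon^xp\right)'+\epsilon\sqrt q\,\beta . \tag{3.4}
$$

These quantities describe the whole geometry. On a solution, put $\omega=(N/u+N^xp)\,dt+p\,dx$. Equation (3.4) with $(\epsilon,\epsilon^x)=(N,N^x)$ gives $\dot r$ and $\dot p$. One obtains $\omega\wedge dr=N\sqrt q\,dt\wedge dx$ and
$$
ds^2=-\chi\,\omega^2+2\,\omega\,dr+r^2d\Omega^2,\qquad d\omega=\beta\,\omega\wedge dr,\qquad dA=\mathcal E\,\omega\wedge dr. \tag{3.5}
$$

### B. Two types of solutions

The equations of a higher-order model need not be well posed, so we work with Taylor series at one point, taken to be $x=0$. A *datum* is a value of $Q$ together with a column $W\in\mathbb R[[x]]^4$ in the domain of the model. Its *$n$-jet* consists of $Q$ and the coefficients up to order $n$. A datum is *constrained* if $C=(\bar H,\bar H_x)^T$ vanishes as a power series. Every point of a solution supplies a constrained datum. In this subsection, perturbations and gauge parameters are power series and $Q$ is fixed.

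**Theorem 1.** *Each regular constrained datum is of exactly one of two types.*

- *Birkhoff type: the gauge parameters with $\delta W=0$ form a one-dimensional space. So do the solutions of the linearized constraints modulo gauge variations.*
- *Rigid type: both spaces are zero.*

*On the set $u\ne0$ there is a smooth function $\sigma$ of a finite jet which equals $1$ on data of Birkhoff type and $0$ on data of rigid type.*

*Proof.* Let $\ell_f$ be the linearization of a local function $f$. It is a row of four differential operators in $\partial=\partial_x$. Write $\{W^i(x),W^j(y)\}=J^{ij}\delta(x,y)$, so that a gauge variation is $\delta W=J\ell_C^*(\epsilon,\epsilon^x)^T$, where $*$ is the formal adjoint. For two rows put $\langle a,b\rangle=aJb^*$. This scalar operator satisfies $\langle a,b\rangle^*=-\langle b,a\rangle$.

*Step 1: normal form of the brackets.* Introduce new gauge parameters
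$$
c_1=\epsilon\nu+\epsilon^xr',\qquad c_2=e^{\gamma}\left(\frac\epsilon u+\epsilon^xp\right),\qquad \gamma=\int_0^x\beta r'dx .
$$
The determinant of this substitution is $-e^\gamma\sqrt q\neq0$. Write its inverse as $(\epsilon,\epsilon^x)^T=Tc$, and let $L_1,L_2$ be the rows of $L=T^T\ell_C$. Then $\delta W=JL^*c$. Since $\epsilon=se^{-\gamma}c_2-c_1/u$, Eq. (3.4) becomes
$$
\delta r=c_1,\qquad e^\gamma(\delta p+\beta p\,\delta r)=c_2' . \tag{3.6}
$$
With $B^0_1=\ell_r$ and $B^0_2=e^\gamma(\ell_p+\beta p\,\ell_r)$, this says that $\langle B^0_a,L_b\rangle=D_{ab}$, where $D={\rm diag}(1,\partial)$. The constraints are first class, so $\langle L_a,L_b\rangle=0$.

Let $Y_{ab}=\langle B_a^0,B_b^0\rangle$. We have $Y_{11}=0$, and $Y_{22}$ is skew-adjoint. A nonzero skew-adjoint operator has odd order, and its leading term can be removed by subtracting some $\partial^j(\partial y_j+y_j\partial)\partial^j$. By induction, $Y_{22}=\partial Z+Z\partial$ with $Z=\sum_j\partial^jy_j\partial^j=Z^*$. Set
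$$
B_1=B_1^0,\qquad B_2=B_2^0+Y_{21}L_1-ZL_2 .
$$
Then
$$
\langle B_a,B_b\rangle=\langle L_a,L_b\rangle=0,\qquad \langle B_a,L_b\rangle=D_{ab}. \tag{3.7}
$$

*Step 2: a completeness relation.* Let $\mathbb A$ be the $4\times4$ matrix with rows $B_1,B_2,L_1,L_2$. Equation (3.7) reads
$$
\mathbb AJ\mathbb A^*=\mathbb G:=\begin{pmatrix}0&D\\-D^*&0\end{pmatrix}.
$$
Regard all entries as formal pseudodifferential operators $\sum_{j\le n}a_j\partial^j$ [17], with coefficients in the field $\mathbb R((x))$. These form a division ring, since any nonzero element is inverted by a geometric series about its leading term. The matrix $\mathbb G$ is invertible, so $J\mathbb A^*\mathbb G^{-1}$ is a right inverse of $\mathbb A$. Over a division ring, a right inverse of a square matrix is also a left inverse. Therefore
$$
J^{-1}=L_1^*B_1-B_1^*L_1+L_2^*\partial^{-1}B_2+B_2^*\partial^{-1}L_2 . \tag{3.8}
$$

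*Step 3: locality.* Decompose uniquely
$$
L_2=z+\partial\circ\hat L,\qquad B_2=b+\partial\circ\hat B,
$$
where $z,b$ are rows of power series and $\hat L,\hat B$ are rows of differential operators. Up to a differential operator, the right side of Eq. (3.8) equals $z^T\partial^{-1}b+b^T\partial^{-1}z$. The left side contains no negative power of $\partial$. The coefficient of $\partial^{-1}$ thus gives
$$
z_ib_j+b_iz_j=0\qquad\text{for all } i,j. \tag{3.9}
$$
The ring $\mathbb R[[x]]$ has no zero divisors. If some $z_i\ne0$, the case $j=i$ gives $b_i=0$, and the other cases then give $b=0$. Hence $z=0$ or $b=0$. They cannot both vanish, since then $\partial=\langle B_2,L_2\rangle=-\partial\langle\hat B,\hat L\rangle\partial$, and the last operator is zero or has order at least two.

By Eq. (3.6), $\delta W=0$ forces $c_1=0$ and $c_2$ constant. For such parameters $\delta W=c_2Jz^T$. A nonzero parameter that acts trivially therefore exists exactly when $z=0$, and it is unique up to scale.

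*Step 4: perturbations.* Let $w$ solve the linearized constraints $Lw=0$. If $b=0$, Eq. (3.8) becomes
$$
J^{-1}=L_1^*B_1-B_1^*L_1+L_2^*\hat B-\hat B^*L_2 .
$$
Then $w=JL_1^*B_1w+JL_2^*\hat Bw$ is a gauge variation. This is the rigid type.

If $z=0$, Eq. (3.8) becomes
$$
J^{-1}=L_1^*B_1-B_1^*L_1-\hat L^*B_2+B_2^*\hat L .
$$
Define $\vartheta(w)=(\hat Lw)|_{x=0}$. The equation $L_2w=0$ says that $\hat Lw$ equals this constant. Hence
$$
w=JL^*c+\vartheta(w)\,V,\qquad c_1=B_1w,\quad c_2'=B_2w,\quad V=JB_2^*1=Jb^T . \tag{3.10}
$$
Cancelling a factor $\partial$ in Eq. (3.7) gives $\langle\hat L,B_2\rangle=1$ and $\langle\hat L,L_a\rangle=0$. Consequently $LV=0$ and $\vartheta(V)=1$, while $\vartheta$ vanishes on gauge variations. This is the Birkhoff type.

Finally, put
$$
\sigma=(\hat LJb^T)\big|_{x=0}. \tag{3.11}
$$
It equals $1$ if $z=0$ and $0$ if $b=0$. The formulas for $\hat L$ and $b$ make sense for unconstrained data as well. They involve operators of bounded order, so $\sigma$ is a smooth function of a finite jet. ∎

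### C. Birkhoff's theorem

**Theorem 2.** *(a) On a connected solution with $dr\ne0$, all points have the same type. If this is the Birkhoff type, then near every point there are coordinates and a U(1) gauge in which*
$$
ds^2=-F(r)\,dv^2+2h(r)\,dv\,dr+r^2d\Omega^2,\qquad A=\Phi(r)\,dv,\qquad h>0. \tag{3.12}
$$

*(b) Consider covariant models of bounded derivative order for which $\bar H$ and $q$ are jointly smooth in the jets and in a parameter $\zeta$, and are classical at $\zeta=0$. There is an integer $n$ with the following property. Let $\mathcal K$ be a compact set of $n$-jets in the domain at $\zeta=0$, on which $(K_2,r')\ne(0,0)$. Then, for all sufficiently small $|\zeta|$, every constrained datum with $n$-jet in $\mathcal K$ is of Birkhoff type.*

Thus a connected regular solution obeys Birkhoff's theorem everywhere once its jet lies in $\mathcal K$ at a single point. That point may be far from the black hole, while the corrections in the interior are arbitrarily large.

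*Proof.* (a) The jets vary continuously along the solution and $\sigma$ takes only two values, so the type is locally constant.

At a point of Birkhoff type, the parameter $c=(0,1)$ defines a nonzero vector
$$
\xi=\epsilon N^{-1}(\partial_t-N^x\partial_x)+\epsilon^x\partial_x .
$$
Since $\delta W=0$, every spacetime scalar satisfies $\xi(f)=\delta f=0$. This includes $r$, so $df\wedge dr=0$. Hence $\chi$, $\beta$ and $\mathcal E$ are locally functions of $r$. Put
$$
h=\exp\left(-\int\beta\,dr\right),\qquad F=h^2\chi,\qquad \Phi=-\int h\,\mathcal E\,dr . \tag{3.13}
$$
By Eq. (3.5), the form $\omega/h$ is closed. Writing it as $dv$ turns Eq. (3.5) into Eq. (3.12).

(b) Take $n=k+d$, with $d$ as in Appendix B and $k$ large. Suppose the claim fails for a sequence $\zeta_j\to0$. A subsequence of the corresponding jets converges to a jet $\mathsf j\in\mathcal K$, which satisfies the classical constraints modulo $x^k$. Classically $\nu=K_2$, so $\mathsf j$ is regular, and so are the late terms of the sequence.

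The function $\sigma$ is built from finitely many derivatives of $\bar H$ and $q$, and is therefore jointly continuous in $\zeta$ and the jet. Hence the classical $\sigma$ vanishes at $\mathsf j$. By Lemma 2 of Appendix B, $\mathsf j$ agrees modulo $x^{k-d}$ with a classical constrained datum. For large $k$ this datum also has $\sigma=0$. But Eq. (2.3) provides a nonzero gauge parameter that acts trivially on it, so $\sigma=1$. This is a contradiction. ∎

### D. Mass observable and general solution

Theorem 2 leaves open how many constants label the functions $F$, $h$ and $\Phi$. Let $\mathcal S_k$ be the set of $(k+d)$-jets with $u\neq0$ and $C=O(x^k)$. By Lemma 2, it is a manifold near the jet of any constrained datum, and $dQ\neq0$ on it.

**Theorem 3.** *Fix a datum of Birkhoff type and a sufficiently large $k$. Its jet has a neighborhood $\mathcal U\subset\mathcal S_k$ carrying a smooth function $M$ such that:*

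1. *$dr\wedge dM\wedge dQ\neq0$;*
2. *$M$ is constant on every connected solution whose jets lie in $\mathcal U$;*
3. *$\chi$, $\beta$ and $\mathcal E$ are smooth functions of $(r,M,Q)$.*

*All these solutions are therefore locally members of one family (3.12), with $F$, $h$ and $\Phi$ depending only on $(r,M,Q)$.*

*Proof.* The expression $\vartheta(w)=(\hat Lw)|_{x=0}$ defines a smooth one-form on a jet space of fixed finite order, at fixed $Q$. It restricts to the level sets of $Q$ in $\mathcal S_k$. At the given datum, $V$ has $\vartheta=1$ and $dr=0$. The gauge variation with $c=(1,0)$ has $\vartheta=0$ and $dr=1$. Both are tangent to $\mathcal S_k$, so $dr$, $\vartheta$ and $dQ$ are independent nearby.

Appendix B shows that $\ker\vartheta\cap\ker dQ$ is involutive. By the Frobenius theorem it equals $\ker dM\cap\ker dQ$ for some locally defined $M$. This proves statement 1. On a solution, both $\partial_tW$ and $\partial_xW$ are gauge variations. They are annihilated by $\vartheta$, which proves statement 2.

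Let $w$ be tangent to $\mathcal U$, with $dr(w)=dM(w)=dQ(w)=0$, and let $f$ be $\chi$, $\beta$ or $\mathcal E$. By Lemma 2, we may replace the base point by a constrained datum and $w$ by an exact solution of $Lw=0$. For large $k$, this leaves $\sigma$, $\vartheta(w)$, $dr(w)$ and $df(w)$ unchanged. The new datum is of Birkhoff type if $\mathcal U$ is small.

By Eq. (3.10), $w$ is a gauge variation with $c_1(0)=0$. Since $f$ is a spacetime scalar, $\delta f=f_1c_1+f_2c_2$ for some series $f_1,f_2$. The parameter $c=(0,1)$ acts trivially, so $f_2=0$. Hence $df(w)=0$. Taking $\mathcal U$ to be a coordinate box adapted to $(r,M,Q)$ proves statement 3. The final claim follows from Eq. (3.13). ∎

## IV. Effective Hamiltonians from given spacetimes

In this section we show that the results above are sharp. Every family allowed by Theorem 3 occurs, and so does the rigid type.

### A. Constraints in embedding form

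Let $(X^i,P_i)$, $i=1,2$, be canonical pairs for gravity, with $\bar H_x=P_iX^{i\prime}$. Let $(y^a,\Pi_a)$, $a=0,1$, be obtained from $(X^{i\prime},P_i)$ by an invertible linear map, with coefficients depending on $(X,P_\Gamma)$, such that
$$
y^a\Pi_a=P_iX^{i\prime}. \tag{4.1}
$$
Take a Lorentzian matrix $g_{ab}(X,P_\Gamma)$. Where $q:=g_{ab}y^ay^b>0$, let $n^a$ be a smooth unit timelike vector orthogonal to $y^a$.

**Lemma 1.** *The constraint*
$$
H_{\rm eff}=\bar H+q^{-1/2}\,\Gamma\mathcal G,\qquad \bar H=n^a\Pi_a, \tag{4.2}
$$
*satisfies the algebra (3.2) and condition (ii) off shell. It also obeys $\{\mathcal G[\lambda],H_{\rm eff}[N]\}=-\mathcal G[Nq^{-1/2}\lambda']$. Every function of $(X,Q)$ is a spacetime scalar.*

*Proof.* Include $(X^3,P_3)=(P_\Gamma,-\Gamma)$ as a third pair. For functions of $(X,X',P)$ define
$$
f\bullet g=\sum_{i=1}^3\left(\frac{\partial f}{\partial X^{i\prime}}\frac{\partial g}{\partial P_i}+\frac{\partial f}{\partial P_i}\frac{\partial g}{\partial X^{i\prime}}\right).
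$$
Taking variational derivatives gives
$$
\{f,g[N]\}=N\{f,g[1]\}+N'f\bullet g,\qquad \{g[N_1],g[N_2]\}=\tfrac12(g\bullet g)[N_1N_2'-N_2N_1'].
$$
The product $\bullet$ is dual to the quadratic form $\sum_iP_iX^{i\prime}$. By Eq. (4.1), it has the same expression when the first two pairs are replaced by $(y^a,\Pi_a)$.

Differentiating $g(n,n)=-1$ and $g(n,y)=0$ yields $n^a\,\partial n^b/\partial y^a=y^b/q$. With $\tau=\Gamma\mathcal G=P_3X^{3\prime}$, we obtain
$$
\bar H\bullet\bar H=\frac{2\bar H_x}{q},\qquad q\bullet\bar H=2g(y,n)=0,\qquad \tau\bullet\tau=2\tau,
$$
while $q\bullet q=\tau\bullet q=\tau\bullet\bar H=0$. Hence $H_{\rm eff}\bullet H_{\rm eff}=2H_x/q$ and $q\bullet H_{\rm eff}=0$. These give the second bracket in Eq. (3.2) and condition (ii).

The first bracket holds because $H_{\rm eff}$ is a density of weight one. The Gauss bracket follows from $\mathcal G[\lambda]=P_\Gamma[\lambda']$. The last claim follows from $X^i\bullet\bar H=0$. ∎

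### B. Models of Birkhoff type

Let $F$, $h>0$ and $\Phi$ be arbitrary smooth functions of $(r,M,Q)$. Define $\mathcal M(r,m,Q)$ by the ordinary differential equation
$$
\partial_Q\mathcal M=\Phi(r,\mathcal M,Q),\qquad \mathcal M(r,m,Q_0)=M_{\rm cl}(r,m,Q_0). \tag{4.3}
$$
With subscripts denoting partial derivatives, $\mathcal M_m=\exp\int_{Q_0}^Q\Phi_M\,dQ>0$. The solution covers any compact interval of radii and all $(M,Q)$ near a chosen pair $(M_0,Q_0)$. If $\Phi$ is independent of $M$, Eq. (4.3) is a quadrature. In the variables of Sec. II B, set $y=\pi/\mathcal M_m$ and
$$
\begin{aligned}
q&=-Fy^2+2hyr',\\
\bar H&=\frac1{\sqrt q}\left[-y\,(\mathcal M_mm'+\mathcal M_rr')+\left(\frac{Fy}{h}-r'\right)(\rho+y\mathcal M_r)\right].
\end{aligned} \tag{4.4}
$$
Here $Q$ is replaced by $P_\Gamma$, and $F,h$ are evaluated at $M=\mathcal M$.

**Theorem 4.** *On the region $u_0>0$, $q>0$, the constraint $H_{\rm eff}=\bar H+q^{-1/2}\Gamma\mathcal G$ defines a covariant model with at most second spatial derivatives. Its solutions are locally exactly the members of the prescribed family (3.12), in the range covered by Eq. (4.3). For the Reissner–Nordström–(anti-)de Sitter family, it is the classical constraint.*

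*Proof.* Apply Lemma 1 with $X=(m,r)$, $P=(-\pi,\rho)$ and
$$
y^a=(y,r'),\qquad \Pi_a=\left(-\mathcal M_mm'-\mathcal M_rr',\ \rho+y\mathcal M_r\right),\qquad g_{ab}=\begin{pmatrix}-F&h\\h&0\end{pmatrix}.
$$
Equation (4.1) holds, and $n^a=q^{-1/2}(y,\ Fy/h-r')$ reproduces Eq. (4.4). This gives the algebra and conditions (i) and (ii).

Since $n^0y^1-n^1y^0=\sqrt q/h\ne0$, the constraints are equivalent to $\Pi_a=0$. Equation (4.3) implies $\mathcal M_{rQ}=\Phi_r+\Phi_M\mathcal M_r$ and $\mathcal M_{mQ}=\Phi_M\mathcal M_m$. Therefore $\partial_Q\Pi_0\approx-\Phi_ry^1$ and $\partial_Q\Pi_1=\Phi_ry^0$, so that
$$
\mathcal E\approx-\Phi_r/h . \tag{4.5}
$$
This is a function of $(X,Q)$, which proves (iii).

At constant $Q$, the pairs $(\mathcal M,-y)$ and $(r,\Pi_1)$ are canonical, because $-\pi\delta m+\rho\delta r=-y\,\delta\mathcal M+\Pi_1\delta r$. Also $\Pi_0=-\mathcal M'$. The reduced Hamiltonian is $\int\xi^a\Pi_a\,dx$, with $\xi^a=Nn^a+N^xy^a$. The constraints and Hamilton's equations thus reduce to
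$$
\mathcal M=M=\text{const},\qquad \Pi_1=0,\qquad \dot r=\xi^1,\qquad \dot y=(\xi^0)' . \tag{4.6}
$$
Locally there is a function $v$ with $dv=\xi^0dt+y\,dx$. The pullback of $g_{ab}$ by $(v,r)$ is $-N^2dt^2+q(dx+N^xdt)^2$. Moreover $N\sqrt q\,dt\wedge dx=h\,dv\wedge dr$, so Eqs. (3.3) and (4.5) give $dA=d(\Phi\,dv)$.

Conversely, foliate a neighborhood of any point of a member of the family by $v=t+\varepsilon x$, $r=x$. For small $\varepsilon>0$, both $q$ and the expression for $u_0^2$ in Eq. (2.5) are positive. Equation (4.6) then holds with $y=\varepsilon$ and $\xi^a=(1,0)$.

For the classical family, $\mathcal M=M_{\rm cl}$, $F=1-2m/r$ and $h=1$. Equation (2.5) gives $q=(E^2/r)^2$ and $n^a=(1/u_0,K_2)$. Hence Eq. (4.4) becomes Eq. (2.6). ∎

Theorems 3 and 4 together give the following reduction. *Near a datum of Birkhoff type, all solutions of a covariant model of any finite order are locally isometric, with the same field strength and charge, to solutions of a single second-order model (4.4).*

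This class of spacetimes is strictly larger than that of [6]. There $\mathcal E/Q=\mathcal Y(\mu)\sqrt\mu/r^2$, and $\mu$ depends only on $r$ and the gravitational mass function $M_{\rm eff}$. The same is true of $\chi$, by Eq. (22) of [11]. At fixed $r$, the functions $\chi$ and $\mathcal E/Q$ of $(M,Q)$ are therefore dependent. Theorem 4 imposes no such relation.

As an example, take Frolov's charged regular black hole [18] with a Coulomb potential and $\Lambda=0$:
$$
F=1-\frac{(2Mr-Q^2)r^2}{r^4+\zeta^2(2Mr+Q^2)},\qquad h=1,\qquad \Phi=\frac Qr .
$$
It was noted in [12] that this metric does not solve the Maxwell-coupled equations studied there. It is the general solution of the model (4.4) with
$$
\mathcal M=m+\frac{P_\Gamma^2}{2r},\qquad y=\pi,\qquad F=1-\frac{2mr^3}{r^4+2\zeta^2(mr+P_\Gamma^2)} .
$$
Both $M$ and $Q$ are integration constants, and the constraint is classical at $\zeta=0$.

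### C. Models of rigid type

**Theorem 5.** *Let $g_{ab}(X;Q)$ be any Lorentzian metric in coordinates $(X^0,X^1=r)$, and let $f(X;Q)\,dX^0\wedge dr$ be any field strength, both smooth in $(X,Q)$. Locally there is a covariant model, of first order in derivatives, whose only solution with charge $Q$ is the metric $g+r^2d\Omega^2$ with this field strength. All its constrained data are of rigid type.*

*Proof.* Use the canonical pairs $(K_2,E^2)$ and $(r,-rK_1)$, and identify $X^0=K_2$. Choose locally a function $\kappa(X,Q)>0$ with $\partial_Q\kappa=-f$. Apply Lemma 1 with
$$
y^a=X^{a\prime},\qquad \Pi_0=E^2-\kappa r',\qquad \Pi_1=-rK_1+\kappa K_2' .
$$
Equation (4.1) holds, and the constraints are again $\Pi_a=0$. We have $\partial_Q\bar H\approx f\,(n^0y^1-n^1y^0)$, so $\mathcal E\approx\pm f/\sqrt{-\det g}$ is a spacetime scalar.

At constant $Q$ the $\Pi_a$ commute with each other, so Hamilton's equations reduce to $\dot X^a=Nn^a+N^xX^{a\prime}$. The solutions are therefore the spacelike foliations of the given spacetime with $r'>0$, where $E^2$ and $K_1$ are fixed by $\Pi_a=0$. Equation (3.3) gives $dA=f\,dX^0\wedge dr$.

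Finally, $\delta X^a=\epsilon n^a+\epsilon^xy^a$ vanishes only for $\epsilon=\epsilon^x=0$. The type is thus rigid. ∎

A metric $g$ without Killing vectors gives a covariant model that violates Birkhoff's theorem. This is consistent with [7], whose ansatz excludes $K_2'$. By Theorem 2, such solutions cannot be reached by deforming regular classical ones.

## V. Summary and discussion

We have determined the local spacetimes of covariant effective electrovacuum without bounding the order of spatial derivatives. The main step was the completeness relation (3.8). Its nonlocal terms must cancel, and Eq. (3.9) shows that they can do so in only two ways. The invariant (3.11) records the choice, which cannot change along a regular solution or under a smooth deformation of the model. The classical limit selects solutions with a Killing vector and the two parameters $M$ and $Q$. The constraint (4.4) realizes every such family, while Theorem 5 shows that the other type places no restriction on the geometry.

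The scope of these results is limited in three ways. First, they are local and require $q>0$ and $dr\ne0$. They cover horizons away from bifurcation spheres, but not the bounce surfaces of [6] or solutions of constant radius. The model (4.4) is adapted to an ingoing patch. Second, for a general higher-order constraint we have characterized the solutions without proving that smooth ones exist. Third, the reduction to second order concerns spacetimes. We have not shown that the two Hamiltonians are canonically equivalent, and their couplings to further matter may differ.

Within this scope, a model with a smooth classical limit cannot acquire time dependence or additional hair from finitely many higher spatial derivatives on the branch connected to GR. Such effects would require further fields or spatially nonlocal terms.

## Appendix A: Transformation laws

Weak equalities are preserved by $\partial_x$ and by brackets with the constraints. Since $\bar H[1]$ commutes with $\bar H_x$, the functions $\nu$, $s$ and $\beta$ are spatial scalars, and $p$ is a density of weight one. It remains to compute brackets with $\bar H[\epsilon]$. Define the derivation
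$$
\Delta f=\{f,\bar H[\epsilon]\}-\epsilon\{f,\bar H[1]\}.
$$
Conditions (i) and (ii) state that $\Delta r\approx\Delta q\approx0$. It follows that $\Delta s\approx\epsilon'\nu/\sqrt q$. The Jacobi identity and Eq. (3.2) give
$$
\{\{f,\bar H[1]\},\bar H[\epsilon]\}-\{\{f,\bar H[\epsilon]\},\bar H[1]\}=\{f,\bar H_x[\epsilon'/q]\}. \tag{A1}
$$
For $f=r$, this reads $\Delta\nu\approx\epsilon's/\sqrt q$. Consequently
$$
\Delta\chi\approx0,\qquad \Delta(1/u)\approx\frac{\epsilon'}{u\sqrt q},\qquad \Delta p\approx\frac{\epsilon'}{u}.
$$
The first relation shows that $\chi$ is a spacetime scalar. The third, with the definition of $\beta$, gives Eq. (3.4). For $f=p$, Eq. (A1) now becomes
$$
\big(\Delta(1/u)\big)'+\Delta(\sqrt q\,\beta)\approx(\epsilon'p/q)' .
$$
The first term equals the right side weakly. Hence $\Delta\beta\approx0$, and $\beta$ is a spacetime scalar.

## Appendix B: Finite jets of the constraint surface

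The operators $L$ and $B^0$ of Sec. III B are defined for any datum with $u\neq0$. By Eq. (3.4),
$$
LJB^{0*}=-D^*+R, \tag{B1}
$$
where the coefficients of the differential operator $R$ are combinations of $C$ and its derivatives. Choose $d$ to bound the derivative orders of $C$, $q$ and $u$, the orders of $B^0$ and $R$, and the number of derivatives of $C$ in the coefficients of $R$.

**Lemma 2.** *Let $k>4d$.*

1. *Every point of $\mathcal S_k$ agrees modulo $x^{k-d}$ with a constrained datum $\tilde W$ of the same charge.*
2. *Every perturbation $w$ at that point with $\ell_Cw=O(x^k)$ agrees modulo $x^{k-3d}$ with a solution of the linearized constraints at $\tilde W$.*
3. *Near the jet of a constrained datum, $\mathcal S_k$ is a manifold on which $Q$ is a submersion.*

*Proof.* Extend the jet to a datum $W$. The equation $D^*\eta=T^TC(W)$ has a solution $\eta=O(x^k)$, obtained by one integration. Put $W_1=W+JB^{0*}\eta$. The correction is $O(x^{k-d})$, so $W_1$ stays in the domain. Taylor's formula and Eq. (B1) give
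$$
T^TC(W_1)=R\eta+O(x^{2k-4d})=O(x^{2k-4d}).
$$
Each such step doubles $k-4d$. The iteration therefore converges coefficient by coefficient to a constrained datum. This proves statement 1.

At $\tilde W$ we have $R=0$ and $Lw=O(x^{k-2d})$. Solve $D^*\eta=Lw$ with $\eta=O(x^{k-2d})$. Then $w+JB^{0*}\eta$ lies in $\ker L$, which proves statement 2.

At a constrained datum, Eq. (B1) shows that $L$ is surjective on power series, because $D^*$ is. The $2k$ equations defining $\mathcal S_k$ thus have independent differentials at fixed $Q$. This proves statement 3. ∎

We finally prove the involutivity used in Theorem 3. Fix $Q$, and let $w_1,w_2\in\ker\vartheta$ be tangent to $\mathcal S_k$ near the given jet. We must show that $d\vartheta(w_1,w_2)=0$. This number involves only Taylor coefficients up to an order independent of $k$. By Lemma 2, we may therefore take the base point to be a constrained datum $\tilde W$ of Birkhoff type, and the $w_i$ to be exact linearized solutions. By Eq. (3.10), they are gauge variations.

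Hold their parameters $(\epsilon_i,\epsilon_i^x)$ fixed, and extend them to vector fields $\mathsf X_i=J\ell_C^*(\epsilon_i,\epsilon_i^x)^T$ on the space of all data. Each component depends on finitely many coefficients, so
$$
d\vartheta(\mathsf X_1,\mathsf X_2)=\mathsf X_1\big(\vartheta(\mathsf X_2)\big)-\mathsf X_2\big(\vartheta(\mathsf X_1)\big)-\vartheta([\mathsf X_1,\mathsf X_2]).
$$
The functions $\vartheta(\mathsf X_i)$ have bounded order and vanish on constrained data of Birkhoff type. By Lemma 2 and the continuity of $\sigma$, they vanish on $\mathcal S_k$ near the jet of $\tilde W$. The vectors $\mathsf X_i(\tilde W)$ are tangent to $\mathcal S_k$, so the first two terms are zero. By the constraint algebra, $[\mathsf X_1,\mathsf X_2]$ is a gauge variation at $\tilde W$. The last term is therefore zero as well.

## References

[1] M. Bojowald, S. Brahma and J. D. Reyes, *Covariance in models of loop quantum gravity: Spherical symmetry*, arXiv:1507.00329.

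[2] M. Bojowald and E. I. Duque, *Emergent modified gravity: Covariance regained*, arXiv:2310.06798.

[3] A. Alonso-Bardaji and D. Brizuela, *Spacetime geometry from canonical spherical gravity*, Phys. Rev. D **109**, 044065 (2024), arXiv:2310.12951.

[4] C. Zhang, J. Lewandowski, Y. Ma and J. Yang, Phys. Rev. D **111**, L081504 (2025), arXiv:2407.10168; and arXiv:2412.02487.

[5] E. I. Duque, *Emergent electromagnetism*, arXiv:2407.14954.

[6] J. Yang, C. Zhang and Y. Ma, *Covariant effective spacetimes of spherically symmetric electrovacuum with a cosmological constant*, arXiv:2503.15157.

[7] C. Zhang and Z. Cao, *Covariant dynamics from static spherically symmetric geometries*, arXiv:2506.09540.

[8] A. Alonso-Bardaji and D. Brizuela, *Dynamical theory for spherical black holes in modified gravity*, arXiv:2507.19380.

[9] W.-Z. Chen, S. Li, J.-P. Wu and C. Zhang, *A Minkowski-core black hole with cosmological constant and electric charge*, arXiv:2608.12800.

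[10] R. Carballo-Rubio, *Master field equations for spherically symmetric gravitational fields beyond general relativity*, arXiv:2507.15920.

[11] C. Zhang and Z. Cao, *Covariant Hamiltonian gravity in spherical symmetry*, arXiv:2611.11099.

[12] R. Carballo-Rubio, C. Coviello and V. Vellucci, *Regularizing gravity in the presence of matter fields*, arXiv:2611.27367.

[13] G. Barnich and F. Brandt, *Covariant theory of asymptotic symmetries, conservation laws and central charges*, Nucl. Phys. B **633**, 3 (2002).

[14] P. A. M. Dirac, *Lectures on Quantum Mechanics* (Yeshiva University, New York, 1964).

[15] K. V. Kuchař, *Geometrodynamics of Schwarzschild black holes*, Phys. Rev. D **50**, 3961 (1994), arXiv:gr-qc/9403003.

[16] J. Louko, B. F. Whiting and J. L. Friedman, *Hamiltonian spacetime dynamics with a spherical null-dust shell*, Phys. Rev. D **57**, 2279 (1998), arXiv:gr-qc/9708012.

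[17] L. A. Dickey, *Soliton Equations and Hamiltonian Systems*, 2nd ed. (World Scientific, Singapore, 2003).

[18] V. P. Frolov, *Notes on nonsingular models of black holes*, Phys. Rev. D **94**, 104056 (2016).
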